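\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cd}{cd}

\newcommand{\Fc}{F^{\rm cyc}}
\newcommand{\Fiw}{F_{\infty,w}}
\newcommand{\Sf}{\Sel(E/F_\infty)}
\newcommand{\Sc}{\Sel(E/\Fc)}
\newcommand{\eSel}{\widetilde{\Sel}}
\newcommand{\MHS}{{\mathfrak M}_H(\Sigma)}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fR}{\mathfrak R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

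\title{A short proof of Zerbes' formula for Akashi series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zerbes' formula for the Akashi series of the Selmer group of an elliptic curve over a strongly admissible $p$-adic Lie extension. A slight enlargement of the Selmer group descends to the cyclotomic extension with no error terms, and one trace computation controls the effect of the enlargement. We also correct the factor at split multiplicative primes which decompose in the cyclotomic tower.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix an odd prime $p$ and a number field $F$, with cyclotomic $\ZZ_p$-extension $\Fc$. A Galois extension $F_\infty/F$ is \emph{admissible} if it contains $\Fc$, only finitely many primes ramify in it, and $\Sigma=\Gal(F_\infty/F)$ is a $p$-adic Lie group without elements of order $p$. Put $H=\Gal(F_\infty/\Fc)$ and $\Gamma=\Sigma/H$, and identify $\Lambda(\Gamma)$ with $\ZZ_p[[T]]$ by choosing a generator $1+T$ of $\Gamma$.

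\begin{definition}
A finitely generated $\Lambda(\Sigma)$-module belongs to $\MHS$ if its quotient by its $p$-power torsion is finitely generated over $\Lambda(H)$.
\end{definition}

The Akashi series of such a module, introduced in \cite{css,cfksv}, is the alternating product of the characteristic elements of its $H$-homology groups. For the dual Selmer group of an elliptic curve it was computed by Zerbes, first under finiteness hypotheses \cite{zerbes09} and then in the form given below \cite{zerbes11}. Lim \cite[Proposition 4.11]{lim21} has a version for pro-$p$ extensions which drops her local hypothesis, and Lei and Lim \cite{leilim} treat signed Selmer groups. The proofs of Zerbes and Lim place the sequences defining the Selmer groups over $\Fc$ and $F_\infty$ in a diagram, and follow the resulting kernels, cokernels and higher cohomology groups one by one. Our aim is to avoid this calculation.

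\subsection{Statement of the main result}

\begin{definition}
An admissible extension is \emph{strongly admissible} if, for every $v\mid p$, its completions above $v$ contain the unramified $\ZZ_p$-extension of $F_v$.
\end{definition}

Let $E/F$ be an elliptic curve. For a finite prime $v$ of $F$ and an algebraic extension $L/F$, put $J_v(L)=\varinjlim_k\bigoplus_{q\mid v}H^1(k_q,E)(p)$, where $k/F$ runs over the finite subextensions of $L/F$. Let $g_v$ be the number of primes of $\Fc$ above $v$, and put
\[ T_v=(1+T)^{g_v}-1 .\]
Thus $T_v$ plays the role of $T$ for the decomposition group $\Gamma_v\subseteq\Gamma$. We write $f^\Sigma$ and $f^\Gamma$ for the Akashi series and the characteristic element of the Pontryagin dual of a discrete module.

\begin{thm}\label{main}
Let $F_\infty/F$ be strongly admissible. Suppose that the reduction of $E$ at each prime above $p$ is good ordinary or split multiplicative, and that $\Sf^\vee\in\MHS$. Then, modulo $\Lambda(\Gamma)^\times$,
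\[ f^\Sigma_{\Sf}=\prod_{v\in\fR}T_v\times f^\Gamma_{\Sc}\times\prod_{v\in S'}f^\Gamma_{J_v(\Fc)} ,\]
where $\fR$ consists of the primes $v\mid p$ of split multiplicative reduction, and $S'$ of the primes $v\nmid p$ with infinite inertia group in $\Sigma$.
\end{thm}

\begin{remark}
This is \cite[Theorem 1.3]{zerbes11}, stated there for $p\ge5$, with one necessary correction. The first factor is printed there as $T^r$, with $r=\#\fR$. It arises at the end of \cite[\S5.3]{zerbes11}, where the characteristic element of $\QQ_p/\ZZ_p$ over $\Lambda(\Gamma_v)$ is called $T$; as an element of $\Lambda(\Gamma)$ this is $T_v$. The two formulae are identical when $g_v=1$ for all $v\in\fR$, for instance when $p$ does not divide the absolute ramification index of any $v\in\fR$. In every other case $T^{-r}\prod_{v\in\fR}T_v$ is not a unit, so Theorem \ref{main} shows that the printed formula fails, although it still gives the correct order of vanishing at $T=0$. Section \ref{example} shows that such cases exist.
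\end{remark}

The proof uses an extension $\eSel(L)$ of $\Sel(E/L)$ by groups of local torsion points. For this group, the $H$-cohomology over $F_\infty$ is just $\eSel(\Fc)$, placed in degree $0$. It then remains to find the Akashi series of the torsion points, and both the global term and the terms above $p$ are trivial by the same trace formula. We need no diagram chase, and no description of the image of Galois on $E_{p^\infty}$. Besides standard Galois cohomology and the formal properties of $\MHS$, we quote four classical results: Lazard's comparison theorem, the Kummer theory of Coates and Greenberg, Ribet's theorem on cyclotomic torsion, and the Cassels--Poitou--Tate sequence. Each is stated where it is used.

The group $\eSel$ is the first cohomology of a Selmer complex. Such complexes and their descent properties are due to Nekov\'a\v r \cite{nekovar}, and in the noncommutative setting to Fukaya and Kato \cite[\S4]{fukayakato}; Kataoka \cite{kataoka} has used them in a similar way to reprove Kida's formula. We need only their definition. The universal norm argument in Proposition \ref{acyclic} is classical (compare \cite{hachimorimatsuno}), and the passage from cyclotomic fields to $F_\infty$ is as in \cite[\S3]{lim13}. Proposition \ref{trace} replaces \cite[Lemma 4.5]{css}. It is in the spirit of the results of Serre \cite{serre} and Totaro \cite{totaro} relating Euler characteristics to the adjoint action; see also \cite{wadsley}.

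\section{Akashi series}

The category $\MHS$ is closed under submodules, quotients and extensions, and the $H$-homology groups of its objects are finitely generated torsion $\Lambda(\Gamma)$-modules \cite[Proposition 2.3 and Lemma 3.1]{cfksv}. So for a discrete $\Sigma$-module $X$ with $X^\vee\in\MHS$ we may define
\[ f^\Sigma_X=\prod_{i\ge0}\big(f^\Gamma_{H^i(H,X)}\big)^{(-1)^i}. \]
The product is finite because $H$ has no element of order $p$, and it is multiplicative in exact sequences. Identities between such series are understood modulo $\Lambda(\Gamma)^\times$.

Let $N$ be a compact $p$-adic Lie group with Lie algebra $\fn$, and $V$ a finite-dimensional continuous $\QQ_p$-representation of $N$. Lazard's theorem \cite[V.2.4.10]{lazard} says that $N$ acts on $H^*(\fn,V)$ through a finite quotient $\Delta$, and that $H^i(N,V)\cong H^i(\fn,V)^\Delta$, naturally in the pair $(N,V)$.

\begin{prop}\label{trace}
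Let $G\subseteq\Sigma$ be a closed subgroup with open image in $\Gamma$, and put $N=G\cap H$. Let $X$ be a discrete $G$-module which is cofinitely generated over $\ZZ_p$, and put $V=\Hom(X^\vee,\QQ_p)$ and $Y=\Ind_G^\Sigma X$. Then $Y^\vee\in\MHS$. If for each $g\in G$ either $\tr(g\mid V)=0$ or $\Ad(g)$ has the eigenvalue $1$ on $\fn=\Lie N$, then $f^\Sigma_Y=1$.
\end{prop}

\begin{proof}
Since $HG$ is open in $\Sigma$, the module $Y^\vee$ is finitely generated over $\Lambda(H)$, and Shapiro's lemma gives
\begin{equation}\label{shapiro}
 H^i(H,Y)=\Ind_{G/N}^\Gamma H^i(N,X).
\end{equation}
The dual of this group is finitely generated over $\ZZ_p$. Its characteristic element is therefore the characteristic polynomial of $T$ on the dual of $\Ind_{G/N}^\Gamma H^i(N,V)$. So it is enough to show that the virtual representation $\sum_i(-1)^iH^i(N,V)$ of $G$ has character zero.

The groups $H^i(\fn,V)$ are computed by the finite-dimensional complex $\Hom(\bigwedge^\bullet\fn,V)$, on which $G$ acts. By Lazard's theorem, with $n$ running over representatives of $\Delta$ in $N$,
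\begin{align*}
 \sum_i(-1)^i\tr\big(g\mid H^i(N,V)\big)
 &=\frac1{\#\Delta}\sum_n\sum_i(-1)^i\tr\big(gn\mid H^i(\fn,V)\big)\\
 &=\frac1{\#\Delta}\sum_n\tr(gn\mid V)\,\det\big(1-\Ad(gn)^{-1}\mid\fn\big).
\end{align*}
Every term of the last sum vanishes by hypothesis.
\end{proof}

\section{The Selmer groups}\label{selmer}

We now assume the hypotheses of Theorem \ref{main} and write $A=E_{p^\infty}$. Fix a finite set $S$ of finite primes of $F$ containing those which divide $p$, are bad for $E$, or ramify in $F_\infty$. We also require that $S$ contain a prime not dividing $p$. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity. For $v\in S$, fix an embedding $\bar F\to\bar F_v$. It gives a map from $G_v=\Gal(\bar F_v/F_v)$ to $G_S$, and a prime above $v$ in each extension of $F$, always denoted by $w$. Let $\Sigma_w$ and $H_w$ be the decomposition groups of $w$ in $\Sigma$ and $H$.

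The letter $L$ will denote a Galois extension of $F$ with $\Fc\subseteq L\subseteq F_\infty$. Then $\Sel(E/L)$ is the kernel of
\[ \lambda_L\colon H^1(G_S(L),A)\to\bigoplus_{v\in S}J_v(L). \]
Define a quotient $D_v$ of the $G_v$-module $A$ by
\[
 D_v=\begin{cases}
  A & \text{if } v\nmid p,\\
  \tilde E_{v,p^\infty} & \text{if $v\mid p$ is good ordinary, with reduced curve $\tilde E_v$},\\
  A/\mu_{p^\infty}=\QQ_p/\ZZ_p & \text{if } v\in\fR.
 \end{cases}
\]
The maps from $H^1(L_w,A)$ to $H^1(L_w,E)(p)$ and to $H^1(L_w,D_v)$ are surjective and have the same kernel. For $v\nmid p$ this is Kummer theory, and for $v\mid p$ it is the theorem of Coates and Greenberg \cite[Propositions 4.3 and 4.8]{coatesgreenberg}, which applies because $L\supseteq\Fc$. Moreover $\cd_p\Gal(\bar F_v/L_w)\le1$, since $p^\infty$ divides $[L_w:F_v]$, and $\cd_pG_S(L)\le2$, since $p$ is odd.

For a discrete module $D$ over $G_S$ or $G_v$, let $D_L$ be the module of locally constant maps $\phi\colon\Gal(L/F)\to D$, with the action $(g\phi)(\sigma)=g\phi(g^{-1}\sigma)$. Right translation gives a commuting action of $\Sigma$. Using continuous cochains, put
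\[
 C_v(L)=C^\bullet(G_v,(D_v)_L),\qquad
 C(L)=\Cone\Big(C^\bullet(G_S,A_L)\to\bigoplus_{v\in S}C_v(L)\Big)[-1].
\]
By Shapiro's lemma and the facts just recalled, $C^\bullet(G_S,A_L)$ computes $H^*(G_S(L),A)$, while $C_v(L)$ has cohomology
\[ B_v(L):=\Ind_{\Gal(L_w/F_v)}^{\Gal(L/F)}D_v(L_w) \]
in degree $0$, has cohomology $J_v(L)$ in degree $1$, and is exact elsewhere. The map induced in degree $1$ is $\lambda_L$.

\begin{definition}
The \emph{extended Selmer group} is $\eSel(L)=H^1(C(L))$.
\end{definition}

The map $A(L)\to B_v(L)$ is injective when $v\nmid p$, and $S$ contains such a prime. The long exact sequence of the cone therefore shows that $H^j(C(L))=0$ for $j\ne1,2$, and it breaks up into
\begin{gather}
 0\to A(L)\to\bigoplus_{v\in S}B_v(L)\to\eSel(L)\to\Sel(E/L)\to0,\label{four}\\
 0\to\operatorname{coker}\lambda_L\to H^2(C(L))\to H^2(G_S(L),A)\to0.\label{two}
\end{gather}

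Each term of $C(F_\infty)$ or $C_v(F_\infty)$ is the module of all locally constant maps from $\Sigma$ to some discrete abelian group. Hence it is acyclic for $U=\Gal(F_\infty/L)$. The $U$-invariants of these two complexes are $C(L)$ and $C_v(L)$, so there are $\Sigma$-equivariant spectral sequences
\begin{equation}\label{ss}
 H^i\big(U,H^j(C_*(F_\infty))\big)\Longrightarrow H^{i+j}(C_*(L)),\qquad C_*=C\text{ or }C_v .
\end{equation}
Their terms of lowest degree give
\begin{equation}\label{control}
 \eSel(F_\infty)^U=\eSel(L),\qquad B_v(F_\infty)^U=B_v(L).
\end{equation}

Finally, the duals of $A(F_\infty)$ and $B_v(F_\infty)$ lie in $\MHS$ by Proposition \ref{trace}, and that of $\Sf$ does so by hypothesis. By \eqref{four}, so does $\eSel(F_\infty)^\vee$. It follows from \eqref{control} that all terms of \eqref{four} for $L=\Fc$ are $\Lambda(\Gamma)$-cotorsion.

\section{Local results}

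\begin{prop}\label{local}
For $v\in S$ put $c_v=f^\Gamma_{B_v(\Fc)}\big/f^\Sigma_{B_v(F_\infty)}$. Then $c_v=f^\Gamma_{J_v(\Fc)}$ if $v\in S'$, and $c_v=T_v$ if $v\in\fR$. In all other cases $c_v=1$.
\end{prop}

\begin{proof}
Let $v\nmid p$. Then $\Fc_w$ is the unramified $\ZZ_p$-extension of $F_v$, so a Sylow pro-$p$ subgroup $P$ of its absolute Galois group lies in the inertia group and is isomorphic to $\ZZ_p$. As $\Sigma$ has no element of order $p$, the map $P\to H_w$ is either trivial or injective.

If it is trivial, then the $p$-adic Lie group $H_w$ has order prime to $p$. Hence it is finite, and $v\notin S'$. By \eqref{shapiro}, $B_v(F_\infty)$ has no higher $H$-cohomology, so $c_v=1$ by \eqref{control}.

If it is injective, then $v\in S'$, and $\Gal(\bar F_v/\Fiw)$ has order prime to $p$. So $C_v(F_\infty)$ has cohomology only in degree $0$. By \eqref{ss}, the group $H^i(H,B_v(F_\infty))$ is $B_v(\Fc)$ for $i=0$, is $J_v(\Fc)$ for $i=1$, and vanishes for $i\ge2$. Thus $c_v=f^\Gamma_{J_v(\Fc)}$.

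Now let $v\mid p$. The unramified $\ZZ_p$-extension of $F_v$ gives a homomorphism $\Sigma_w\to\ZZ_p$, which is non-trivial on $H_w$ because $\Fc_w$ has finite residue field. Its differential is a non-zero $\Sigma_w$-invariant linear form on $\Lie H_w$. So every element of $\Sigma_w$ has the eigenvalue $1$ on $\Lie H_w$, and Proposition \ref{trace} gives $f^\Sigma_{B_v(F_\infty)}=1$. If $v$ is good ordinary, then $B_v(\Fc)$ is finite, again because the residue field is finite, and $c_v=1$. If $v\in\fR$, then $B_v(\Fc)^\vee=\ZZ_p[\Gamma/\Gamma_v]=\Lambda(\Gamma)/(T_v)$, and $c_v=T_v$.
\end{proof}

\section{Global results}

\subsection{Global cohomology}

Ribet \cite{ribet} proved that an abelian variety over a number field $k$ has only finitely many torsion points over the maximal cyclotomic extension of $k$. In particular, $A$ has finitely many points over any finite extension of $\Fc$.

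\begin{prop}\label{global}
We have $f^\Sigma_{A(F_\infty)}=1=f^\Gamma_{A(\Fc)}$.
\end{prop}

\begin{proof}
The second equality holds because $A(\Fc)$ is finite. For the first we apply Proposition \ref{trace} with $G=\Sigma$ and $X=A(F_\infty)$, so that $V\subseteq V_pE$. Suppose that $g\in\Sigma$ does not have the eigenvalue $1$ on $\Lie H$. We must show that $\tr(g\mid V)=0$.

The map $h\mapsto g^{-1}hgh^{-1}$ from $H$ to itself has invertible differential $\Ad(g)^{-1}-1$ at the identity, so its image contains an open subgroup $U$ of $H$. For $u\in U$, the element $gu$ is then conjugate to $g$.

The elements of $\Gal(\bar F/\Fc(\mu_p))$ with image in $U$ form an open subgroup. This subgroup acts on $V_pE$ with determinant $1$, and by Ribet's theorem it fixes no non-zero vector. A group of unipotent matrices always fixes one, so some element is not unipotent, and hence does not have the eigenvalue $1$. Let $u\in U$ be its image, and let $Q$ be the characteristic polynomial of $u$ on $V$. Then $Q(1)\ne0$, and since every $gu^m$ is conjugate to $g$,
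\[ 0=\tr\big(g\,Q(u)\mid V\big)=Q(1)\tr(g\mid V).\qedhere \]
\end{proof}

For a finite extension $k$ of $F$ in $F_\infty$, let $\fS(k)=\varprojlim_m\Sel_{p^m}(E/k)$ be the compact Selmer group. It is an extension of the Tate module $T_p\Sel(E/k)$ by $A(k)$. The Cassels--Poitou--Tate sequence \cite[1.7]{coatessujatha} is the exact sequence
\begin{equation}\label{cpt}
 H^1(G_S(k),A)\to\bigoplus_{v\in S}J_v(k)\to\fS(k)^\vee\to H^2(G_S(k),A)\to0 .
\end{equation}
It is compatible with restriction, which acts on the third term as the dual of corestriction.

\begin{prop}\label{acyclic}
We have $H^i(H,\eSel(F_\infty))=0$ for $i\ge1$. Consequently $f^\Sigma_{\eSel(F_\infty)}=f^\Gamma_{\eSel(\Fc)}$.
\end{prop}

\begin{proof}
Let $k/F$ be a finite Galois subextension of $F_\infty$, let $L=k\Fc$, and let $k_n$ be the layers of $L/k$. We first show that $H^2(C(L))=0$.

The group $U=\Gal(F_\infty/L)$ is open in $H$. By \eqref{four} and \eqref{control}, $\Sel(E/L)^\vee$ embeds in the $U$-coinvariants of $\eSel(F_\infty)^\vee\in\MHS$. It is therefore finitely generated over $\ZZ_p$ modulo torsion, and so $T_p\Sel(E/L)$ is finitely generated over $\ZZ_p$. Since $A(L)$ is finite, the maps $\Sel(E/k_n)\to\Sel(E/L)$ have finite kernels. Thus
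\[ A(k_n)\subseteq A(L)\qquad\text{and}\qquad T_p\Sel(E/k_n)\subseteq T_p\Sel(E/L) \]
are ascending chains in noetherian modules, and restriction $\fS(k_n)\to\fS(k_{n+1})$ is bijective for large $n$. Under these identifications corestriction is multiplication by $p$, so $\varprojlim_n\fS(k_n)=0$. The direct limit of \eqref{cpt} over the $k_n$, together with \eqref{two}, now gives $H^2(C(L))=0$.

The complex $C(F_\infty)$ is the union of these complexes $C(L)$. Hence both $C(\Fc)$ and $C(F_\infty)$ have cohomology only in degree $1$, and \eqref{ss} gives $H^i(H,\eSel(F_\infty))=H^{i+1}(C(\Fc))=0$ for $i\ge1$. The last assertion follows from \eqref{control}.
\end{proof}

\subsection{Proof of the main theorem}

Apply multiplicativity to \eqref{four} for $L=F_\infty$ and for $L=\Fc$, and divide. This gives
\[
 \frac{f^\Sigma_{\Sf}}{f^\Gamma_{\Sc}}
 =\frac{f^\Sigma_{\eSel(F_\infty)}}{f^\Gamma_{\eSel(\Fc)}}
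 \times\frac{f^\Sigma_{A(F_\infty)}}{f^\Gamma_{A(\Fc)}}
 \times\prod_{v\in S}c_v .
\]
The first two factors on the right are $1$ by Propositions \ref{acyclic} and \ref{global}. The third is $\prod_{v\in\fR}T_v\times\prod_{v\in S'}f^\Gamma_{J_v(\Fc)}$ by Proposition \ref{local}. This proves Theorem \ref{main}.\qed

\section{The factor at split multiplicative primes}\label{example}

This section plays no part in the proof. It shows that the hypotheses of Theorem \ref{main} can hold with $g_v>1$ for some $v\in\fR$, so that $\prod_{v\in\fR}T_v$ cannot be replaced by $T^r$.

Take $p=5$, $k=\QQ(\mu_5)$ and $E_0=X_1(11)$. This curve is good ordinary at $5$, has a rational point of order $5$, and satisfies $\Sel(E_0/k^{\rm cyc})=0$ \cite[Chapter 5]{coatessujatha}. For a primitive fifth root of unity $\zeta$, put
\[ F=k\big(\sqrt[5]{7\zeta}\big),\qquad F_\infty=F(E_{0,5^\infty}). \]
The group $\Sigma\subseteq\operatorname{GL}_2(\ZZ_5)$ has no element of order $5$, and the $5$-power torsion of the reduced curve generates an extension containing the unramified $\ZZ_5$-extension. So $F_\infty/F$ is strongly admissible. Since $7^4\equiv1\pmod{25}$, the number $7$ is a fifth power in $\QQ_5$, and the prime $v$ of $F$ above $5$ has completion $\QQ_5(\mu_{25})$. But $\mu_{25}\not\subset F$, because the degree $5$ extension $F/k$ ramifies above $7$. Hence $v$ splits in $F(\mu_{25})$, and $g_v>1$.

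Over $\QQ_5$ we have $E_0[5]\cong\mu_5\oplus\ZZ/5$. This is also the $5$-torsion of the Tate curve with period $5^5$, and after scaling one summand the isomorphism respects the Weil pairings. Elliptic curves with a symplectic isomorphism from their $5$-torsion to $E_0[5]$ are parametrised by an open subset of $\mathbb P^1_\QQ$ \cite{rubinsilverberg}. A rational point close to the $\QQ_5$-point given by the Tate curve yields a curve $E/\QQ$ with $E[5]\cong E_0[5]$ and split multiplicative reduction at $5$. For this curve, $v\in\fR$.

It remains to check that $\Sf^\vee\in\MHS$, which we do by a congruence argument like that of \cite{greenbergvatsal}. Form the complexes of Section \ref{selmer} for the pro-$5$ extension $F_\infty/k$, using the same set $S$ for both curves. Their construction, and \eqref{four} and \eqref{control}, need neither the hypothesis on the Selmer group nor the absence of elements of order $p$. For both curves, $D_v[5]$ at the prime above $5$ is the quotient of the $5$-torsion by the line $\mu_5$. So the complex $C(k^{\rm cyc})[5]$ is the same for both. The terms of $C(k^{\rm cyc})$ are divisible and its $H^0$ vanishes, so
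\[ \eSel(k^{\rm cyc})[5]=H^1\big(C(k^{\rm cyc})[5]\big). \]
This group is finite for $E_0$ by \eqref{four}, and hence it is finite for $E$. By \eqref{control} and Nakayama's lemma, $\eSel(F_\infty)^\vee$ is then finitely generated over $\Lambda(\Gal(F_\infty/k^{\rm cyc}))$, and so over $\Lambda(H)$. The same holds for its submodule $\Sf^\vee$, as required.

\end{document}
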